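\documentclass[reqno]{amsart}
\usepackage{amssymb}

\title[Deift-Simon and Moser inequalities on the strip]
{Optimal Deift-Simon and Moser inequalities for ergodic Schr\"odinger operators on the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{{\rm ac}}
\newcommand{\Pout}{\Pi^{\rm out}}
\newcommand{\Pin}{\Pi^{\rm in}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\slim}{s-lim}

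\begin{document}

\begin{abstract}
The inequalities of Deift-Simon and Moser bound the density of states of a scalar ergodic
Schr\"odinger operator from below on its absolutely continuous spectrum.
We find their optimal form for $d\times d$ matrix potentials at every multiplicity $2m\leq 2d$
of that spectrum. This includes the energies where only some of the Lyapunov exponents vanish.
On the lattice we also show that the absolutely continuous spectrum, counted with multiplicity,
has the largest possible measure only for constant potentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Absolutely continuous spectrum forces the integrated density of states $N$ of an ergodic
Schr\"odinger operator to increase at a definite rate. Almost everywhere on an essential support
of this spectrum one has
\begin{equation}\label{eq-scalar}
 2\pi\sin(\pi N)\,N'\geq 1\quad\text{on the lattice,}\qquad
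 2\pi^2 N N'\geq 1\quad\text{on the line.}
\end{equation}
The second inequality is due to Moser \cite{Mo} for periodic potentials, and both were proved for
ergodic potentials by Deift and Simon \cite{DS}. The first implies that the essential support has
measure at most $4$. Related bounds for scalar operators can be found in \cite{PR,SS}.

For $d\times d$ matrix potentials, Kotani and Simon \cite{KS} showed that absolutely continuous
spectrum of multiplicity $2m$ occurs where exactly $2m$ of the $2d$ Lyapunov exponents vanish; see
also \cite{OC,Xu}. What replaces \eqref{eq-scalar} at these energies? The scalar argument uses that
the harmonic conjugate of $\pi N$, the Lyapunov exponent, is zero there. On the strip this conjugate
is the sum of the $d$ largest exponents. So the argument can be repeated if $m=d$, but it gives
nothing if $m<d$. To our knowledge the question has remained open for $m<d$, although this case
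already occurs for constant potentials.

We answer it for all $m$ and $d$, with optimal bounds. No regularity of the potential and no
dominated splitting is assumed. The proof compares the phase of the Weyl matrix, whose average is
$\pi N$, with the phase of its compression to the $m$ propagating channels.

\subsection{Operators on the lattice}

Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$, and let $V$
be a bounded measurable map from $\Omega$ to the hermitian $d\times d$ matrices. On
$\ell^2(\ZZ,\CC^d)$ consider $H=H_\omega$ given by
\begin{equation}\label{eq-H}
 (Hu)(n)=-u(n+1)-u(n-1)+V_n u(n)\,,\qquad V_n=V(T^n\omega)\,.
\end{equation}
We write $B(x,y)$ for the $d\times d$ matrix kernel of an operator $B$. The integrated density of
states
\[
 N(E)=\EE\,\tr\,\big[1_{(-\infty,E]}(H)\big](0,0)
\]
increases from $0$ to $d$. For Lebesgue almost every $E$, the multiplicity of the absolutely
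continuous part of $H$ at $E$ is almost surely a non-random even number $2m(E)$. For real $V$ this
is proved in \cite{KS}, and for complex $V$ it is contained in Proposition~\ref{prop-P} below.
If $m(E)\geq1$, put
\begin{equation}\label{eq-nu}
 \nu(E)=\min\left\{\frac{N(E)}{m(E)}\,,\;\frac12\,,\;\frac{d-N(E)}{m(E)}\right\}.
\end{equation}

\begin{theorem}\label{th-main}
For almost every $E$ with $m(E)\geq 1$ one has
\begin{equation}\label{eq-main}
 2\pi\sin\big(\pi\nu(E)\big)\,N'(E)\;\geq\;m(E)\,.
\end{equation}
Outside a null set of energies, equality at $E$ implies that there are a number $c$ and a subspace
of $\CC^d$ of dimension $m(E)$, both non-random, such that $V=c$ on this subspace almost surely.
\end{theorem}

For $d=1$ this is the first inequality in \eqref{eq-scalar}. The bound is optimal for all values of
$d$, $m$ and $N$, in the following sense.

\begin{prop}\label{prop-opt}
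Let $1\leq m\leq d$, $0<N_0<d$ and $\eta>0$. There are a real periodic potential and an open
interval of energies on which $m(E)=m$, $|N(E)-N_0|<\eta$, and the left side of \eqref{eq-main} is
less than $m+\eta$.
\end{prop}

\begin{proof}
Let $v$ be a periodic scalar potential that equals $-5$ on a fraction $r$ of the sites and $5$ on
the others. The scalar operator has no spectrum in $[-2,2]$, and its integrated density of states
equals $r$ there. Take $V=0_m\oplus v\one_{d-m}$. At $E=-2\cos(\pi\kappa)$, $0<\kappa<1$, we have
\[
 m(E)=m\,,\qquad N=m\kappa+(d-m)r\,,\qquad 2\pi\sin(\pi\kappa)N'=m\,.
\]
If $N_0\leq m/2$, choose $r=0$ and $\kappa=N_0/m$. If $N_0\geq d-m/2$, choose $r=1$ and
$\kappa=1-(d-N_0)/m$. Otherwise choose $\kappa=1/2$ and a rational $r$ close to $(N_0-m/2)/(d-m)$.
In each case $\sin(\pi\nu)=\sin(\pi\kappa)$, and a small interval around $E$ has the required
properties.
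\end{proof}

Near the bottom of the spectrum one gets a bound that does not depend on the width of the strip.

\begin{coro}
If $j\geq1$ and $N(E_0)\leq j/2$, then
\[
 \big|\{E\leq E_0\,:\,m(E)\geq j\}\big|\;\leq\;2-2\cos\big(\pi N(E_0)/j\big)\,.
\]
\end{coro}

\begin{proof}
The function $2-2\cos(\pi N/j)$ is non-decreasing on $(-\infty,E_0]$. On the set in question
$\nu\leq N/j\leq 1/2$, so by \eqref{eq-main} its derivative is at least $1$ almost everywhere there.
\end{proof}

The method also identifies the operators with the most absolutely continuous spectrum.

\begin{theorem}\label{th-borg}
One has $\int_\RR m(E)\,dE\leq 4d$. Equality holds if and only if $V$ is almost surely equal to a
constant hermitian matrix.
\end{theorem}

\begin{rem}
The point of Theorem~\ref{th-borg} is the case of equality. For the inequality compare \cite{Ku}
in the periodic case; it can also be deduced from Voiculescu's commutator estimates \cite{Vo}.
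The Borg type theorem of \cite{CGR} concerns full multiplicity on a single interval, whereas here
the multiplicity may vary and the spectrum may have gaps.
\end{rem}

\subsection{Operators on the line}

Now let $(T^x)_{x\in\RR}$ be a measurable ergodic flow and let $V$ be as before. On $L^2(\RR,\CC^d)$
consider
\begin{equation}\label{eq-Hc}
 (Hu)(x)=-u''(x)+V(T^x\omega)u(x)\,.
\end{equation}
Again $N(E)$ is the number of states below $E$ per unit length, and $2m(E)$ is the absolutely
continuous multiplicity.

\begin{theorem}\label{th-moser}
For almost every $E$ one has
\begin{equation}\label{eq-moser}
 2\pi^2N(E)N'(E)\;\geq\; m(E)^2\,.
\end{equation}
Hence $\int_{-\infty}^{E_0}m(E)^2\,dE\leq \pi^2N(E_0)^2$ for every $E_0$.
\end{theorem}

This is optimal too. For $V=0_m\oplus c\one_{d-m}$ and $0<E<c$ one has $\pi N=m\sqrt E$, which gives
equality.

\vspace{.2cm}

All three theorems rest on one dynamical fact. Let $\chi_\pm$ be the indicator function of
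$\{\pm x>0\}$, and let $\Pi_\ac$ project onto the absolutely continuous subspace of $H$. Following
Davies and Simon \cite{DaS}, define
\begin{equation}\label{eq-proj}
 \Pout_\pm=\slim_{t\to+\infty}e^{itH}\chi_\pm e^{-itH}\Pi_\ac\,,\qquad
 \Pin_\pm=\slim_{t\to-\infty}e^{itH}\chi_\pm e^{-itH}\Pi_\ac\,.
\end{equation}

\begin{theorem}\label{th-refl}
For \eqref{eq-H} and for \eqref{eq-Hc} one has $\Pout_+=\Pin_-$ and $\Pout_-=\Pin_+$ almost surely.
\end{theorem}

Thus every state that arrives from the left leaves to the right. For $d=1$ this was conjectured in
\cite{DS} and proved by Breuer, Ryckman and Simon \cite{BRS} using Kotani theory. The corresponding
property of the Weyl matrices goes back to \cite{KS} for $m=d$; see \cite{Xu} for extensions and
\cite{GJY} for a partially hyperbolic setting. Our proof of Theorem~\ref{th-refl} does not use
Lyapunov exponents.

\section{Phases of dissipative matrices}

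Call a square matrix $M$ dissipative if it is invertible and $\im M=\frac1{2i}(M-M^*)\geq0$. Its
eigenvalues $\lambda_j$ then lie in the closed upper half plane and are non-zero. Define
\[
 \Theta(M)=\sum_j\arg\lambda_j\,,\qquad \arg\lambda_j\in[0,\pi]\,.
\]
This is a continuous branch of $\arg\det M$ on the dissipative matrices. The next lemma is a weak
form of the known interlacing of matrix phases, cf. \cite{WCKQ}. We include a proof because
$\im M$ will be singular.

\begin{lemma}\label{lem-phase}
Let $M$ be a dissipative $d\times d$ matrix and let $\Psi$ be a $d\times m$ matrix such that
$C=\Psi^*M\Psi$ is invertible. Then
\begin{equation}\label{eq-phase}
 \Theta(M)-\pi(d-m)\;\leq\;\Theta(C)\;\leq\;\Theta(M)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $X\in{\rm GL}(d,\CC)$, the difference $\Theta(X^*MX)-\Theta(M)$ lies in $2\pi\ZZ$ and is
continuous in $X$. Hence it vanishes. As $\Psi$ has rank $m$, we can complete it to an invertible
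matrix $X$. So we may assume that $C$ is the upper left block of $M$.

Let $S$ be the Schur complement of $C$, so that $\det M=\det C\det S$. For each $v\in\CC^{d-m}$ there
is a vector $w=(u,v)$ with $Mw=(0,Sv)$. Then $v^*Sv=w^*Mw$, so $S$ is dissipative, and
\[
 \Theta(M)-\Theta(C)-\Theta(S)\in2\pi\ZZ\,.
\]
Replace $M$ by $(1-t)M+it\one$, $0\leq t\leq1$. This matrix and its upper left block stay
invertible, since their imaginary parts are positive definite for $t>0$. The displayed quantity is
therefore continuous in $t$, and it is zero at $t=1$. Thus
$\Theta(M)-\Theta(C)=\Theta(S)\in[0,\pi(d-m)]$.
\end{proof}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

\begin{lemma}\label{lem-norm}
Let $M$ be dissipative and let $\Psi^*(\im M)\Psi=\frac14\one_m$. Then the eigenvalues of
$C=\Psi^*M\Psi$ have arguments $\phi_1,\ldots,\phi_m\in(0,\pi)$, and
\begin{align}
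 \frac12\left(\|\Psi\|_2^2+\|M\Psi\|_2^2\right)&\;\geq\;\sum_{j=1}^m\frac1{4\sin\phi_j}\,,
 \label{eq-norm1}\\
 \|\Psi\|_2^2\;\tr\im M&\;\geq\;\frac{m^2}4\,.\label{eq-norm2}
\end{align}
\end{lemma}

\begin{proof}
The matrix $C$ is the sum of a hermitian matrix and $\frac i4\one_m$. So it is normal, with
eigenvalues $e^{i\phi_j}/(4\sin\phi_j)$. The right side of \eqref{eq-norm1} therefore equals
$\|C\|_1$, which is at most $\|\Psi\|_2\|M\Psi\|_2$. All $m$ singular values of $(\im M)^{1/2}\Psi$
equal $1/2$. Hence $m/2\leq\|(\im M)^{1/2}\|_2\|\Psi\|_2$, which is \eqref{eq-norm2}.
\end{proof}

\section{Absence of reflection}

The lattice and the line are treated together. Let $H_\pm$ be the restriction of $H$ to
$\{\pm x>0\}$ with Dirichlet boundary condition at $0$. Put $H_D=H_-\oplus H_+$, with the
additional summand $V_0$ on the lattice. The resolvents of $H$ and $H_D$ differ by an operator of
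finite rank. By the Kato-Birman theorem \cite[Section XI.3]{RS}, the wave operators
\[
 W^{\rm out/in}=\slim_{t\to\pm\infty}e^{itH}e^{-itH_D}\Pi_\ac(H_D)
\]
exist and are complete. Since $\chi_\pm$ commutes with $H_D$, the limits \eqref{eq-proj} exist and
equal $W\chi_\pm W^*$ for the corresponding $W$. They are orthogonal projections commuting with $H$,
and
\begin{equation}\label{eq-sum}
 \Pout_++\Pout_-=\Pin_++\Pin_-=\Pi_\ac\,.
\end{equation}

Let $e_n$ be the indicator function of $[n,n+1)$. The operator $e_n(H-i)^{-1}$ is Hilbert-Schmidt,
with norm bounded uniformly in $\omega$. In particular $e_ne^{-itH}\Pi_\ac\to0$ strongly as
$|t|\to\infty$. So the projections \eqref{eq-proj} do not change if the cut at $0$ is moved to
another point. This means that they are \emph{covariant}: like $H_\omega$, they depend measurably on
$\omega$, and replacing $\omega$ by $T^x\omega$ amounts to conjugation by the translation by $x$.

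\begin{proof}[Proof of Theorem~\ref{th-refl}]
Fix a bounded interval $I$. Put $\Pi=\Pout_+1_I(H)$ and $B_t=e^{-itH}\Pi$. Then $\Pi e_0$ is
Hilbert-Schmidt, with norm bounded uniformly in $\omega$. Covariance gives
\[
 \EE\|e_nB_t^*e_0\|_2^2=\EE\|e_0B_te_n\|_2^2=\EE\|e_{-n}B_te_0\|_2^2\,.
\]
As $\Pi$ commutes with $H$, we have $B_t^*=B_{-t}$. Summing over $n\geq1$ yields
\begin{equation}\label{eq-flip}
 \EE\,\big\|1_{[1,\infty)}\,e^{itH}\,\Pi e_0\big\|_2^2\;=\;
 \EE\,\big\|\chi_-\,e^{-itH}\,\Pi e_0\big\|_2^2\,.
\end{equation}
Let $t\to+\infty$ and use dominated convergence. The right side tends to
$\EE\|\Pout_-\Pi e_0\|_2^2$, which is zero. The left side tends to $\EE\|\Pin_+\Pi e_0\|_2^2$.
Hence $\Pin_+\Pi e_0=0$ almost surely, and by covariance the same holds with any $e_n$ in place of
$e_0$. Letting $I$ increase to $\RR$ gives $\Pin_+\Pout_+=0$, that is, $\Pout_+\leq\Pin_-$.
Exchanging left and right gives $\Pout_-\leq\Pin_+$. By \eqref{eq-sum} both are equalities.
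\end{proof}

\section{Boundary values of the Weyl matrices}

We now express Theorem~\ref{th-refl} at a fixed energy and deduce the remaining theorems. On the
lattice, integrals in $x$ and $y$ are to be read as sums. Each statement about the right half line
has a mirror image, obtained from $x\mapsto-x$.

For $z\notin\RR$ let $U_\pm(x,z)$ be the $d\times d$ matrix solution of $Hu=zu$ that is square
integrable at $\pm\infty$ and satisfies $U_\pm(0,z)=\one$. Define the Weyl matrices $M_\pm$ and an
auxiliary matrix $K$ by
\begin{align*}
 M_\pm(z)&=U_\pm(\pm1,z)\,, & K(z)&=M_-(z)+z-V_0 &&\text{on the lattice,}\\
 M_\pm(z)&=\pm U_\pm'(0,z)\,, & K(z)&=M_-(z) &&\text{on the line.}
\end{align*}
The initial data of a solution $u$ are $(u(0),u(1))$ on the lattice and $(u(0),u'(0))$ on the line.
Those of $U_+$ are $(\one,M_+)$ and those of $U_-$ are $(\one,-K)$. One has
$M_\pm(\bar z)=M_\pm(z)^*$ and, by Green's formula,
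\begin{equation}\label{eq-flux}
 \im M_\pm(z)=\im z\int_{\pm x>0}U_\pm(x,z)^*U_\pm(x,z)\,dx\,.
\end{equation}
The Green's matrix at the origin is
\begin{equation}\label{eq-G}
 G(z)=(H-z)^{-1}(0,0)=-(M_+(z)+K(z))^{-1}\,.
\end{equation}
For $x\geq\max(0,y)$ one has
\begin{equation}\label{eq-kernel}
 (H-z)^{-1}(x,y)=U_+(x,z)\,G(z)\,U_-(y,\bar z)^*\,.
\end{equation}
Indeed, the adjoint of the left side is $(H-\bar z)^{-1}(y,x)$. As a function of $y\leq x$ it is a
solution that is square integrable at $-\infty$, so it is determined by its value at $y=0$. At
$y=0$ the formula is clear.

The functions $M_\pm$ and $G$, as well as their negative inverses, are matrix Herglotz functions.
Hence they have finite invertible limits at $E+i0$ for almost every $E$. From now on $M_\pm$, $K$
and $G$ without an argument denote these limits, and
\[
 Y_\pm=\im M_\pm\,,\qquad P_\pm=G^*Y_\pm G\,.
\]
By \eqref{eq-G} we have $\im G=P_++P_-$. The absolutely continuous multiplicity of $H_\pm$ at $E$
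is $\rank Y_\pm$, see \cite{KS,GT}. By Fubini's theorem we may pass freely between ``almost surely,
for almost every $E$'' and ``for almost every $E$, almost surely''.

The next lemma is a standard computation of stationary scattering theory, cf. \cite{BRS} for $d=1$.
Say that a projection $\Pi$ commuting with $H$ has density $\rho_E(x,y)$ if
\[
 \|\Pi\,1_B(H)f\|^2=\frac1\pi\int_B\iint f(x)^*\rho_E(x,y)f(y)\,dx\,dy\;dE
\]
for all Borel sets $B$ and all square integrable $f$ of compact support.

\begin{lemma}\label{lem-dens}
The projections $\Pout_+$ and $\Pin_-$ have, respectively, the densities
\begin{gather}
 U_-(x,E-i0)\;G^*Y_+G\;U_-(y,E-i0)^*\,,\label{eq-out}\\
 U_+(x,E+i0)\;GY_-G^*\;U_+(y,E+i0)^*\,.\label{eq-in}
\end{gather}
\end{lemma}

\begin{proof}
Put $g=1_B(H)\Pi_\ac f$ and $z=E+i\eps$. Abel summation and Plancherel's theorem give
\begin{align*}
 \|\Pout_+g\|^2
 &=\lim_{\eps\downarrow0}\,2\eps\int_0^\infty e^{-2\eps t}\|\chi_+e^{-itH}g\|^2\,dt\\
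 &=\lim_{\eps\downarrow0}\int_\RR\frac\eps\pi\|\chi_+(H-z)^{-1}g\|^2\,dE\,.
\end{align*}
The last integrand is bounded by the Poisson integral of the spectral measure of $g$. This measure
is absolutely continuous, so the bound converges in $L^1$ and almost everywhere. It therefore
suffices to find the pointwise limit of the integrand.

For almost every $E\notin B$ the limit is zero. For almost every $E\in B$ we have
$\eps\|(H-z)^{-1}(f-g)\|^2\to0$, so we may replace $g$ by $f$. By \eqref{eq-kernel},
\[
 \big((H-z)^{-1}f\big)(x)=U_+(x,z)\,G(z)\int U_-(y,\bar z)^*f(y)\,dy
\]
for all $x\geq0$ to the right of the support of $f$. This function solves $(H-z)u=f$, and its
initial data at a fixed large $x$ converge as $\eps\downarrow0$. So it stays bounded on compact
sets, which contribute $O(\eps)$. Now \eqref{eq-flux} gives \eqref{eq-out}.

For $\Pin_-$ negative times replace $z$ by $\bar z$. The mirror image of \eqref{eq-kernel} gives,
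for $x$ far to the left,
\[
 \big((H-\bar z)^{-1}f\big)(x)=U_-(x,\bar z)\,G(z)^*\int U_+(y,z)^*f(y)\,dy\,,
\]
and \eqref{eq-in} follows in the same way.
\end{proof}

\begin{prop}\label{prop-P}
For almost every $E$, the ranks of $Y_+$ and $Y_-$ are almost surely equal to one non-random number
$m=m(E)$. Almost surely, there are $d\times m$ matrices $\Psi_\pm$ such that
\begin{equation}\label{eq-Psi}
 P_\pm=\Psi_\pm\Psi_\pm^*\,,\qquad \Psi_\pm^*Y_\pm\Psi_\pm=\tfrac14\one_m\,.
\end{equation}
Moreover, $\Pout_+$ has the density $U_+(x,E+i0)P_+U_+(y,E+i0)^*$, and on the lattice
\begin{equation}\label{eq-cov}
 P_\pm\circ T^{\pm1}=M_\pm P_\pm M_\pm^*\,.
\end{equation}
\end{prop}

\begin{proof}
By symmetry it is enough to consider $P=P_+$. By Theorem~\ref{th-refl}, and by testing on countably
many $f$, the continuous kernels \eqref{eq-out} and \eqref{eq-in} coincide for almost every $E$.
Set $y=0$ and compare initial data in $x$. This gives
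\begin{equation}\label{eq-refl}
 P=G^*Y_+G=GY_-G^*\,,\qquad (M_++K^*)P=0\,.
\end{equation}
In particular $\rank Y_+=\rank Y_-=\rank P$, and the density has the stated form.

Covariance of $\Pout_+$ now shows, for each fixed $x$, that
\[
 P\circ T^x=U_+(x,E+i0)\,P\,U_+(x,E+i0)^*\,.
\]
This contains \eqref{eq-cov}. It also shows that $\rank P\circ T^x\leq\rank P$. As $T^x$ preserves
the measure, the rank is invariant, and by ergodicity it is a constant $m$. The absolutely
continuous parts of $H$ and $H_-\oplus H_+$ are unitarily equivalent, so the multiplicity for $H$
is $2m$.

By \eqref{eq-G},
\[
 M_++K^*=-G^{-1}-2iY_-=-(G^*)^{-1}+2iY_+\,.
\]
Hence \eqref{eq-refl} gives $GY_-P=\frac i2P$ and $G^*Y_+P=-\frac i2P$. Therefore
\[
 PY_+P=GY_-\,G^*Y_+P=-\tfrac i2\,GY_-P=\tfrac14P\,.
\]
Write $P=\Psi_+\Psi_+^*$ with $\Psi_+$ of size $d\times m$. Since $\Psi_+$ has a left inverse, the
last identity gives \eqref{eq-Psi}.
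\end{proof}

It remains to relate these matrices to $N$. In both settings
$\EE\tr G(z)=\int(s-z)^{-1}dN(s)$. Fatou's lemma therefore gives, for almost every $E$,
\begin{equation}\label{eq-Nprime}
 \pi N'(E)\;\geq\;\EE\tr\im G\;=\;\EE\tr P_++\EE\tr P_-\,.
\end{equation}
We also need the rotation number formulas of \cite{JM,KS,SB}. We recall their proofs, which apply
to complex potentials.

\begin{lemma}\label{lem-N}
For almost every $E$ one has $\EE\,\Theta(M_\pm)=\pi N(E)$ on the lattice, and
$\EE\tr Y_\pm\leq\pi N(E)$ on the line.
\end{lemma}

\begin{proof}
For $\im z>0$ put $h(z)=\int\arg\big((s-z)^{-1}\big)\,dN(s)$. At every continuity point of $N$ we
have $h(E+i\eps)\to\pi N(E)$.

On the lattice let $H_{[k,n]}$ be the restriction of $H$ to $[k,n]$, and put
$M_{k,n}=(H_{[k,n]}-z)^{-1}(k,k)$. Taking Schur complements gives
$\prod_{k=1}^n\det M_{k,n}=\det(H_{[1,n]}-z)^{-1}$. Hence
\[
 \sum_{k=1}^n\Theta(M_{k,n})=\Theta\big((H_{[1,n]}-z)^{-1}\big)\,,
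\]
because both sides are continuous in $z$, agree modulo $2\pi$, and tend to $\pi nd/2$ as
$z\to i\infty$. Take expectations and divide by $n$. The right side tends to $h(z)$. The matrix
$M_{k,n}$ has the same law as $M_{1,n-k+1}$, and $M_{1,n}\to M_+(z)$. Thus
$\EE\,\Theta(M_+(z))=h(z)$, and bounded convergence gives the claim.

On the line, evaluate $M_\pm(z)$ and $G(z)$ at $T^x\omega$. Write a prime for $\partial_x$ and a dot
for $\partial_z$. The Riccati equations $\pm M_\pm'=V-z-M_\pm^2$ imply
\[
 G'=\one+M_+G+GM_+\,,\qquad \dot M_+'=-\one-M_+\dot M_+-\dot M_+M_+\,.
\]
It follows that $(\tr G\dot M_+)'=\tr\dot M_+-\tr G$. The matrices $M_\pm$, $\dot M_+$ and $G$ are
bounded in $\omega$, locally uniformly in $z\notin[-\|V\|_\infty,\infty)$. Integrating over
$0\leq x\leq 1$ and taking expectations gives
\[
 \partial_z\,\EE\tr M_+(z)=\int(s-z)^{-1}dN(s)\,.
\]
Since $M_+(z)$ is hermitian for real $z<-\|V\|_\infty$, we get $\EE\tr\im M_+(z)=h(z)$. Fatou's
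lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Fix $E$ outside the null sets excluded above, with $m=m(E)\geq1$. Let $\phi_1,\ldots,\phi_m$ be the
arguments of the eigenvalues of $C=\Psi_+^*M_+\Psi_+$. These eigenvalues are the non-zero
eigenvalues of $M_+P_+$, so they depend measurably on $\omega$. Put
\[
 \phi=\frac1m\,\EE\sum_{j=1}^m\phi_j=\frac1m\,\EE\,\Theta(C)\;\in\;(0,\pi)\,.
\]
Lemmas~\ref{lem-phase} and \ref{lem-N} give $\pi N-\pi(d-m)\leq m\phi\leq\pi N$, that is,
\[
 \phi\leq\frac{\pi N}m\,,\qquad \pi-\phi\leq\frac{\pi(d-N)}m\,.
\]
Hence $\min(\phi,\pi-\phi)\leq\pi\nu\leq\pi/2$, and so $\sin\phi\leq\sin(\pi\nu)$.

By \eqref{eq-cov} we have $\EE\|M_+\Psi_+\|_2^2=\EE\|\Psi_+\|_2^2=\EE\tr P_+$. Thus
\eqref{eq-norm1} and the convexity of $1/\sin$ on $(0,\pi)$ give
\begin{equation}\label{eq-chain}
 \EE\tr P_+\;\geq\;\EE\sum_{j=1}^m\frac1{4\sin\phi_j}\;\geq\;\frac m{4\sin\phi}
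 \;\geq\;\frac m{4\sin(\pi\nu)}\,.
\end{equation}
The same lower bound holds for $\EE\tr P_-$. Together with \eqref{eq-Nprime} this proves
\eqref{eq-main}.

Suppose that equality holds in \eqref{eq-main}. Then it holds throughout \eqref{eq-chain}. By strict
convexity all $\phi_j$ equal $\phi$ almost surely. As $C$ is normal,
$C=e^{i\phi}(4\sin\phi)^{-1}\one_m$. Therefore
\[
 \EE\|M_+\Psi_+-e^{i\phi}\Psi_+\|_2^2=2\,\EE\tr P_+-2\re\big(e^{-i\phi}\tr C\big)=0\,.
\]
Now \eqref{eq-cov} shows that $P_+$ is $T$-invariant, hence constant. Its range is a non-random
subspace of dimension $m$ on which $M_+=e^{i\phi}$ almost surely. The eigenvalue equation at $n=1$
reads
\[
 V_1=E+M_+^{-1}+M_+\circ T\,.
\]
So $V=E+2\cos\phi$ on this subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-moser}]
By \eqref{eq-Psi} and \eqref{eq-norm2}, $m/2\leq(\tr P_\pm)^{1/2}(\tr Y_\pm)^{1/2}$ almost surely.
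The Cauchy-Schwarz inequality and Lemma~\ref{lem-N} give
\[
 \frac{m^2}4\;\leq\;\EE\tr P_\pm\cdot\EE\tr Y_\pm\;\leq\;\pi N\;\EE\tr P_\pm\,.
\]
Adding the two inequalities and using \eqref{eq-Nprime} gives \eqref{eq-moser}. The integrated form
follows because $N^2$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-borg}]
The functional $\tau(B)=\EE\tr B(0,0)$ is a faithful trace on the bounded covariant operators. Let
$(Ju)(n)=-i\,(u(n+1)-u(n-1))$, which is the Fourier multiplier with symbol $2\sin k$. Write
$J=J_+-J_-$ for its decomposition into positive and negative parts, and put $Q=1_{(0,\infty)}(J)$.
Then
\[
 \tau(J_+)=\frac d{2\pi}\int_0^\pi2\sin k\,dk=\frac{2d}\pi\,.
\]
Let $\Pi=\Pout_+$. By Proposition~\ref{prop-P}, $\Pi(1,0)=\frac1\pi\int M_+P_+\,dE$ and
$\im\tr(M_+P_+)=\tr(Y_+P_+)=m/4$. Hence
\[
 \tau(J\Pi)=2\,\EE\im\tr\Pi(1,0)=\frac1{2\pi}\int m(E)\,dE\,.
\]
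Subtracting, we find
\begin{equation}\label{eq-deficit}
 \frac1{2\pi}\Big(4d-\int m(E)\,dE\Big)=\tau\big(J_+(\one-\Pi)\big)+\tau(J_-\Pi)\;\geq\;0\,.
\end{equation}
If both terms on the right vanish, then $J_+(\one-\Pi)=J_-\Pi=0$ almost surely. Since $J$ has trivial
kernel, this means $\Pi=Q$. So $Q$ commutes with $H$, and being a scalar Fourier multiplier it then
commutes with the potential. But $Q(0,1)=(\pi i)^{-1}\one$, so $V_1=V_0$ almost surely. By ergodicity
$V$ is constant.

Conversely, for constant $V$ the operator $H$ is a direct sum of $d$ shifted free operators. Each
contributes $4$ to $\int m(E)\,dE$.
\end{proof}

\end{document}
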